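\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\nb}{\nabla}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thrm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\title{The Hopf--Rinow problem for conformal geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conformal structure on a manifold of dimension $n\ge 3$ singles out a
class of curves, the conformal geodesics, by a third order equation. We
ask whether any two points of a closed manifold lie on one of these
curves. We prove that this is so for a $C^2$-open and dense set of
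conformal structures on every closed connected manifold, and that it is
false in general: in every dimension, there are closed connected
conformally flat manifolds with two open sets that no conformal geodesic
joins.
\end{abstract}

\maketitle

\section{Introduction}
On a closed connected Riemannian manifold, any two points are joined by a
geodesic, and it is enough to minimize the length to find one.

A conformal manifold of dimension $n\ge3$ has no length, but it still has
distinguished curves, the {\em conformal geodesics} \cite{FS}, \cite{BE},
\cite{Be}, which on the round sphere are the circles. Their equation has
order three, so they are more abundant than Riemannian geodesics: counting
parameters, one expects an $(n-1)$-parameter family through any two points.

In this paper, we study whether at least one such curve exists. If it does
for every pair of points, we call the conformal manifold {\em geodesically
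connected}.

This is the case for closed connected Einstein manifolds, whose geodesics
are conformal geodesics. In general, there is no known functional to
minimize: the equation is variational in dimension 3 \cite{KMS}, but with
a Lagrangian that is not bounded below, and it is not variational in
higher dimensions \cite{Kr}. The exponential map of \cite{CDT} gives local
information, and the global behaviour of the solutions can be quite unlike
that of geodesics \cite{To}, \cite{Ka}. The corresponding question for the
chains of a CR manifold is better understood: nearby points are joined
\cite{Ja}, there is a compact counterexample \cite{BS}, and there is a
global theorem under a curvature hypothesis \cite{CMMM}. For conformal
geodesics, we know of neither a general theorem nor a compact
counterexample in the literature.

We obtain both:
\begin{itemize}
\item On every closed connected manifold of dimension $n\ge3$, the
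  geodesically connected conformal structures contain a set that is {\em
  open and dense} in the $C^2$ topology (Theorem \ref{generic}). No
  assumption is made on curvature or topology, and all pairs of points are
  joined for the same structure.
\item In every dimension $n\ge3$, there are closed connected conformally
  flat manifolds that are {\em not} geodesically connected. For any given
  $m$, they can be chosen so that two open sets are not joined even by $m$
  consecutive arcs of conformal geodesics (Theorem \ref{counter}).
\end{itemize}
The $C^2$ topology is the one in which the coefficients of the equation
vary uniformly. We do not prove density in any finer topology.

After a preliminary section, we show in Section 3 that any two initial
conditions are linked by a curve that solves the equation up to an
arbitrarily small error. We use the principle, due to Lobry \cite{Lo},
that recurrence and a bracket condition imply controllability. The phase
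space is not compact, and the main point is to find in it a compact
hypersurface carrying a volume preserving approximation of the flow.

In Section 4, we change the metric in a tube around such a curve, so that
the equation becomes strongly hyperbolic there. The change is a cubic
version of the one by which Belgun prescribes the mixed Schouten--Weyl
tensor of a submanifold \cite[Section 4.2]{Be}. As in the connecting
lemmas of smooth dynamics \cite{BC}, an approximate orbit is thereby
replaced by true ones.

Section 5 contains the two theorems. To join {\em all} pairs of points, we
use the order of the equation: a tube of radius $\ell^3$ emits conformal
geodesics that spread over a distance of order $\ell$, which leaves room
for as many disjoint tubes as we need. The counterexamples are finite
covers of a Kleinian manifold, assembled by the reflection construction of
\cite{Da}.

\section{Preliminaries on conformal geodesics}
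Manifolds, metrics and curves are smooth, and curves are immersed, unless
stated otherwise. Until Section \ref{flat}, $M$ is closed and connected,
of dimension $n\ge3$. The space of metrics on $M$ carries the $C^2$
topology.

\subsection{The equation}
Let $g$ be a metric, $\nb$ its Levi-Civita connection and
$$h:=\frac1{n-2}\Big(\mathrm{Ric}-\frac{\mathrm{Scal}}{2(n-1)}\,g\Big)$$
its Schouten tensor, which we also regard as an endomorphism.

\begin{defi} Let $\gamma$ be parametrized by the arc length $s$, and put
$u:=\dot\gamma$, $a:=\nb_uu$. The {\em defect} of $\gamma$ is the normal
vector field
$$w:=(\nb_ua-h(u))^\perp .$$
The curve is a {\em conformal geodesic} if $w=0$.
\end{defi}

Up to sign, $w$ is the normal part of the conformal acceleration, so these
are the unparametrized conformal geodesics of \cite[Section 4.1]{Be}. They
depend only on the conformal class of $g$. Reversing a curve changes only
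the sign of its defect.

A {\em state} is the 2-jet of an oriented unparametrized curve at a point.
The states form a manifold $J$ of dimension $3n-2$, and $\bar z$ denotes
the reverse of $z\in J$. The metric identifies $J$ with the set of triples
$(x,u,a)$, where $u,a\in T_xM$, $|u|=1$ and $a\perp u$. The conformal
geodesics then correspond to the orbits of the vector field
$$X:\qquad \dot x=u,\quad \nb_uu=a,\quad \nb_ua=-|a|^2u+h(u)^\perp .$$
A vector field tangent to the fibres of the projection of $J$ to the unit
sphere bundle $SM$ is a function $w$ on $J$ with values in $u^\perp$; we
call it a {\em control}. The orbits of $X+w$ give curves of defect $w$,
and along them
\begin{equation}\label{energy}
\frac d{ds}\big(|a|^2-h(u,u)\big)=2g(a,w)-(\nb_uh)(u,u).
\end{equation}
In particular, $X+w$ is complete if $w$ is bounded.

In coordinates $(\sigma,y)\in\R\times\R^{n-1}$, a graph $y(\sigma)$ is a
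conformal geodesic if and only if
\begin{equation}\label{graph}
y'''=F_g(\sigma,y,y',y''),
\end{equation}
where $F_g$ is a universal smooth function of $y'$, $y''$ and of the 2-jet
of $g$ at $(\sigma,y)$. Therefore, on compact intervals, the states of a
conformal geodesic depend continuously on the initial state and on the
metric.

\begin{defi} A metric {\em joins} a set $C\subset M\times M$ if, for every
$(p,q)\in C$, one of its conformal geodesics passes through $p$ and $q$.
It {\em stably joins} $C$ if all the metrics in one of its neighbourhoods
join $C$.
\end{defi}

\subsection{Short conformal geodesics}\label{short}
We fix a metric $g_0$.

\begin{lem}\label{local} There are an open neighbourhood $\mathcal G$ of
$g_0$ and $\sigma_0>0$ with the following property. Let $(\sigma,y)$ be
normal coordinates for $g_0$, let $g\in\mathcal G$ and
$0<\sigma_1\le\sigma_0$, and suppose that $|y_0|,|y_1|\le\sigma_1^2/20$
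and $|v|\le\sigma_1/20$. Then \eqref{graph} has a solution on
$[0,\sigma_1]$ with
$$y(0)=y_0,\quad y'(0)=v,\quad y(\sigma_1)=y_1,\quad |y|\le\sigma_1 .$$
In particular, every $g\in\mathcal G$ joins the pairs at $g_0$-distance at
most $\sigma_0$.
\end{lem}
\begin{proof} For $\mathcal G$ and $\sigma_0$ small, we have $|F_g|\le C$
whenever $|\sigma|,|y|\le\sigma_0$ and $|y'|,|y''|\le1$, with $C$
independent of $g$ and of the coordinates. Consider the $C^2$ functions
with the three boundary values and $|y''|\le1$; they satisfy
$|y|\le\sigma_1$ and $|y'|\le1$ if $\sigma_0\le1/2$. To such a $y$
associate the function $\hat y$ with the same boundary values and
$\hat y'''=F_g(\sigma,y,y',y'')$. The quadratic polynomial with these
boundary values has second derivative of norm at most $3/10$, so Rolle's
theorem gives $|\hat y''|\le 3/10+nC\sigma_1$. For $\sigma_0$ small this
is at most $1$, and Schauder's theorem gives a fixed point.
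\end{proof}

A {\em box} is a pair $(D,V)$, where $D$ is a normal coordinate ball for
$g_0$ of radius $4\sigma_1\le\sigma_0$, and
$$V:=\{|\sigma-\sigma_1|\le\sigma_1/2,\ |y|\le\sigma_1^2/80\}\subset D.$$
Every point is interior to $V$ for some box with $D$ arbitrarily small. We
write $z(y_0,v,b)$ for the state at $\sigma=0$ of a graph with
$(y,y',y'')=(y_0,v,b)$. For $q\in V$, we put
$$E_q(z):=y_z(\sigma(q))-y(q),$$
where $y_z$ is the solution of \eqref{graph} with state $z$. This function
is defined and smooth on an open set of $J$, and $E_q(z)=0$ means that
this conformal geodesic passes through $q$.

\begin{lem}\label{source} Let $(D,V)$ be a box and $g\in\mathcal G$. Every
point of $V$ has a compact neighbourhood $V_0$ in $V$, for which there are
$y_0,v\in\R^{n-1}$ and a closed ball $B\subset\R^{n-1}$ such that, for all
small $\tau\ge0$, the states
$$z_\tau(b):=z(y_0+\tau b,\,v,\,b),\qquad b\in B,$$
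have the following properties:
\begin{enumerate}
\item their conformal geodesics are graphs in $D$ over
  $0\le\sigma\le\max_{V_0}\sigma$;
\item for every $q\in V_0$, there is $b\in B$ with $E_q(z_\tau(b))=0$;
\item for every $q\in V_0$, the derivative of $E_q$ along the fibres of
  $J\to SM$ is invertible at every $z_\tau(b)$.
\end{enumerate}
This remains true if $y_0$ is slightly moved.
\end{lem}
\begin{proof} Let $q\in V$. The solutions through $q$ that are graphs in
$D$ over $[0,\sigma(q)]$ form an open set of $\R^{2n-2}$, with coordinates
$y'$ and $y''$ at $q$. By Lemma \ref{local}, the image of the map
$y\mapsto(y(0),y'(0))$ contains an open set, so this map has a regular
point by Sard's theorem. Along the corresponding solution, no non-zero
solution of the linearized equation vanishes to first order at $\sigma=0$
and vanishes at $\sigma(q)$. Thus $\partial y(\sigma(q))/\partial y''(0)$
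is invertible, and the claims follow from the implicit function theorem.
\end{proof}

We call these data a {\em source} for $V_0$. The point $(0,y_0)$ is its
{\em centre}, and the arcs in (1) are its {\em rays}.

\section{Curves with small defect}
In this section, the metric $g$ and a number $\e>0$ are fixed. An open set
of $J$ is called {\em $\e$-invariant} if, for every control with
$\sup|w|<\e$, the flow of $X+w$ maps it into itself for positive times.

\begin{lem}\label{inv} Let $S$ be a closed subset of a manifold, and let
$\mathfrak A(S)$ be the set of vector fields whose local flows preserve
$S$.
\begin{enumerate}
\item $\mathfrak A(S)$ is a Lie algebra, and a module over the smooth
  functions.
\item Suppose that $S$ is the closure of a relatively compact open set
  $O$. A complete vector field that preserves a smooth volume, and whose
  flow maps $O$ into itself for positive times, belongs to
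  $\mathfrak A(S)$.
\end{enumerate}
\end{lem}
\begin{proof} The flow of a sum or of a bracket is locally a limit of
compositions of the two flows, and the orbits of a multiple of a vector
field are contained in the orbits of that field. This proves (1). In (2),
the image of $O$ at a positive time has full measure in $O$, hence is
dense in it, so the image of $S$ is $S$.
\end{proof}

\begin{prop}\label{level} For every large $R$, there is a compact
hypersurface $Q\subset J$ separating $\{|a|\le R-1\}$ from
$\{|a|\ge R+1\}$, such that any $\e$-invariant open set that meets $Q$
contains a dense subset of $Q$.
\end{prop}
\begin{proof} Let $\mathcal V$ be the bundle of orthonormal pairs
$(u,\nu)$ in $TM$. It is compact and connected, and has a natural volume.
It carries three vector fields: the generator $G$ of the parallel
transport along the geodesic with velocity $u$; the rotation $\Theta$,
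given by $\dot u=\nu$, $\dot\nu=-u$; and the gradient $H$ of the function
$\nu\mapsto h(u,\nu)$ on the unit sphere of $u^\perp$. We have
$$\dv G=\dv\Theta=0,\qquad \dv H=-(n-2)h(u,\nu),\qquad
\Theta\big(h(u,u)\big)=2h(u,\nu).$$
The function $(\nb_uh)(u,u)$ changes sign under a half turn of $\Theta$,
so there is a smooth function $\psi$ with
$\Theta\psi=-\frac{n-3}2(\nb_uh)(u,u)$. Put
$$\mu:=1+\frac{n-3}{2R^2}\,h(u,u),\qquad
f:=R+\frac{n-2}{2R}\,h(u,u)+\frac{\psi}{R^2}.$$
Then
$$\dv\Big(\mu G+f\Theta+\frac HR\Big)=G\mu+\Theta f-\frac{n-2}R\,h(u,\nu)=0 .$$
Therefore the vector field
$$Z:=G+\kappa\,\Theta+\frac{H}{R\mu},\qquad
\kappa:=\frac f\mu=R+\frac{h(u,u)}{2R}+O(R^{-2}),$$
preserves $\mu$ times the natural volume. The remainder in $\kappa$ is
$O(R^{-2})$ together with all its derivatives.

We embed $\mathcal V$ in $J$ by $a:=\kappa\nu$, and call $Q$ its image. An
orbit of $Z$ projects to a curve with velocity $u$ and acceleration
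$\kappa\nu$. Since $Z\kappa=h(u,\nu)+O(R^{-1})$, we get
$$(\nb_ua)^\perp=(Z\kappa)\,\nu+\frac{\kappa}{R\mu}H
=h(u,\nu)\nu+H+O(R^{-1})=h(u)^\perp+O(R^{-1}).$$
We take $R$ so large that this defect is less than $\e/2$. Let $Y$ be
tangent to the fibres of $\mathcal V\to SM$, and an infinitesimal rotation
of each of them. As $\mu$ is constant on these fibres, $Z+Y$ preserves the
same volume as $Z$. If $Y$ is small, $Z+Y$ is the restriction to $Q$ of a
field $X+w$ with $\sup|w|<\e$.

Let now $O$ be $\e$-invariant, and let $S$ be the closure of $O\cap Q$. By
Lemma \ref{inv}, $\mathfrak A(S)$ contains $Z$ and all the fields $Y$,
hence all the fields tangent to the fibres of $\mathcal V\to SM$. Modulo
these, the brackets of such fields with $Z$ are the derivatives, along the
fibres, of the projection of $Z$ to $SM$. This projection is the geodesic
spray plus the vertical vector $\kappa\nu$. Since $\kappa/R$ is
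$C^2$-close to $1$, the first and second derivatives of
$\nu\mapsto\kappa\nu$ span $u^\perp$. So $\mathfrak A(S)$ contains all the
fields tangent to the fibres of $\mathcal V\to M$.

We repeat the argument for this second projection. The image of $Z$ is
$u$, which, together with its first derivatives along the fibre, spans
$T_xM$. Thus $\mathfrak A(S)$ spans every tangent space of $Q$, the closed
set $S$ is also open, and $S=Q$ if it is not empty.
\end{proof}

\begin{prop}\label{link} For any states $z,z'$ and any $\e>0$, there is a
curve with initial state $z$, final state $z'$ and defect $|w|<\e$.
\end{prop}
\begin{proof} We first show that a non-empty $\e$-invariant open set $O$
is not relatively compact. The field $X$ is the sum of the generator of
the parallel transport of $(u,a)$, of the geodesic spray of the unit
spheres $S_xM$, and of the control $h(u)^\perp$. The first two preserve
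the volume $dx\,du\,da$, and so does any control that does not depend on
$a$. If $O$ were relatively compact, Lemma \ref{inv} would show that
$\bar O$ is invariant under the flows of such controls. But these flows
translate the fibres of $J\to SM$, a contradiction.

Hence $O$ contains a state with $|a|>R+1$. We apply to it a control equal
to $-\e a/(2|a|)$ for $|a|\ge1$. If $R$ is large, the right hand side of
\eqref{energy} is at most $-1$ as long as $|a|\ge R-1$. So $O$ contains a
path from $\{|a|>R+1\}$ to $\{|a|<R-1\}$.

Let $N,N'\subset J$ be non-empty open sets. The states reached from $N$ by
following finitely many fields $X+w$, $\sup|w|<\e$, form an $\e$-invariant
open set. It meets $Q$, hence contains a dense subset of $Q$. The states
from which $N'$ can be reached form an open set, the reverse of an
$\e$-invariant one. Reversal preserves $|a|$, so this set meets $Q$ as
well. Therefore some piecewise smooth $C^2$ curve with $|w|<\e$ leads from
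$N$ to $N'$.

Now follow the conformal geodesic of $z$ for a short time, and take for
$N$ a small neighbourhood of the state reached. Every state in $N$ is
reached from $z$ by a $C^3$-small deformation of this arc. We choose $N'$
in the same way, going backwards from $z'$. Finally, we smooth the
junctions by convolution. This preserves the bound $|w|<\e$, because the
defect of a graph is an affine function of $y'''$, with coefficients
continuous in $(\sigma,y,y',y'')$.
\end{proof}

\section{Perturbation of the metric along a curve}

\subsection{The linear model}
On $\R^{n-1}$, consider the matrix $A:=\mathrm{diag}(1,\dots,1,2-n)$,
which is symmetric, trace-free and invertible. For
$Y=(Y_1,Y_2,Y_3)\in(\R^{n-1})^3$, put $\mathcal AY:=(Y_2,Y_3,AY_1)$. For a
function $e$ on an interval, $\|e\|$ denotes the supremum of $\int_I|e|$
over the subintervals $I$ of length $1$.

\begin{lem}\label{linear} There are $T_0$ and $K$, depending only on $n$,
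such that, for $T\ge T_0$, the problem on $[0,T]$
\begin{gather*}
Y'=\mathcal AY+e,\qquad Y_3(0)=b_0,\qquad Y_3(T)=b_1,\\
Y_2^i(0)=0\quad(i\le n-2),\qquad Y_2^{n-1}(T)=0
\end{gather*}
has a unique solution, and $\sup|Y|\le K(|b_0|+|b_1|+\|e\|)$.
\end{lem}
\begin{proof} This is the usual argument for an exponential dichotomy
\cite{Co}. The eigenvalues of $\mathcal A$ are the cube roots of $1$ and
of $2-n$, and none is imaginary. Extend $e$ by zero. Convolution with an
exponentially decaying kernel gives a solution on $\R$ bounded by a
constant times $\|e\|$. All the other solutions are obtained by adding
$\exp(\zeta\mathcal A)Y^s+\exp((\zeta-T)\mathcal A)Y^u$, with $Y^s$ in the
stable and $Y^u$ in the unstable subspace. As $T\to\infty$, the boundary
conditions decouple into those at $0$, acting on $Y^s$, and those at $T$,
acting on $Y^u$. It suffices to see that these two systems are invertible.

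For a coordinate $i\le n-2$, there are two stable roots
$\omega,\bar\omega$, and the two conditions at $0$ have the determinant
$\omega\bar\omega(\bar\omega-\omega)\ne0$. There is one unstable root,
which is not zero, and one condition at $T$. For the last coordinate, the
same holds with the two ends exchanged.
\end{proof}

We fix once and for all $\theta\in(0,1)$ with $K(2n+7)\theta\le1$. We also
fix a smooth map $\Phi:\R^{n-1}\to\R^{n-1}$, supported in the open ball of
radius $2$, with $\Phi(\xi)=-\frac{n-2}{n-1}|\xi|^2A\xi$ for $|\xi|\le1$.
Since
$$\Delta(|\xi|^2A\xi)=(2n+2)A\xi,\qquad
\operatorname{grad}\dv(|\xi|^2A\xi)=4A\xi,$$
we have
\begin{equation}\label{Phi}
\frac{1}{2(n-2)}\big(\operatorname{grad}\dv\Phi-\Delta\Phi\big)=A\xi
\qquad\text{for }|\xi|\le1 .
\end{equation}

\subsection{Tubes}
A family of curves is {\em bounded} if their lengths lie in a compact
subset of $(0,\infty)$ and the derivatives $\nb_u^iu$, $i\le5$, are
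uniformly bounded. We fix a metric $g$, a number $\e\in(0,1)$, and a
bounded family $\mathcal L$ of curves with defect $|w|<\theta\e$. In this
section, the constants in $O(\cdot)$ depend only on these data.

Let $\gamma:[0,L]\to M$ belong to $\mathcal L$, and let
$(s,\xi)\in[0,L]\times\R^{n-1}$ be Fermi coordinates along $\gamma$,
defined by a parallel orthonormal frame of its normal bundle. Put
$d(s):=\min(s,L-s)$. Given $\ell$ small and $0<\delta\le\ell/2$, we choose
smooth functions $t$ and $\chi$ on $[0,L]$ such that
\begin{gather*}
\delta\le t\le\ell,\qquad |t'|\le\theta,\qquad t''=O(1/t),\\
t=\ell\ \text{ for }d\le\theta\ell,\qquad
t=\delta\ \text{ for }d\ge3\ell/\theta,\\
0\le\chi\le1,\qquad \chi'=O(\ell^{-1}),\qquad \chi''=O(\ell^{-2}),\\
\chi=0\ \text{ for }d\le\theta\ell/2,\qquad \chi=1\ \text{ for }d\ge\theta\ell .
\end{gather*}
To obtain $t$, round off each corner of a piecewise affine function over a
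length comparable to its value there.

Put $r:=\e t^3$. The {\em tube} of $\gamma$ is the set
$\{|\xi|\le2r(s)\}$, and its {\em wide part} is the part where
$d\le3\ell/\theta$. Assuming that the tube is embedded, we define on $M$
the symmetric tensor, supported in the tube,
$$k:=\sum_i\phi_i\,(ds\otimes d\xi^i+d\xi^i\otimes ds),\qquad
\phi(s,\xi):=\e\,\chi\,r^2\,\Phi(\xi/r).$$
We describe the states of a graph $\xi(s)$ by the rescaled variables
\begin{equation}\label{Y}
Y:=\Big(\frac{\xi}{\e t^3},\ \frac{\xi'}{\e t^2},\ \frac{\xi''}{\e t}\Big).
\end{equation}

\begin{prop}\label{tube} If $\ell$ is small enough, depending only on $g$,
$\e$ and $\mathcal L$, the following holds.
\begin{enumerate}
\item $\|k\|_{C^2}\le C_0\,\e$, where $C_0$ depends only on $n$.
\item Let $\tilde g$ be a metric that is sufficiently $C^2$-close to $g+k$
  on the tube. Let $\beta_0,\beta_1$ be any continuous maps from
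  $\{|Y|\le1\}$ to $\R^{n-1}$ with $|\beta_0|,|\beta_1|\le\theta$. Then
  $\tilde g$ has a conformal geodesic $\xi(s)$, $0\le s\le L$, with
  $|Y|\le1$ and
  $$Y_3(0)=\beta_0(Y(0)),\qquad Y_3(L)=\beta_1(Y(L)).$$
\end{enumerate}
\end{prop}
\begin{proof} A derivative of $\phi$ costs a factor $O(1/r)$ if it is
taken in $\xi$, and a factor $O(1/t)$ if it is taken in $s$. Hence the
partial derivatives of $\phi$ of order at most two are $O(\ell^2)$, except
for
$$\partial_\xi^2\phi=\e\chi\,(\partial^2\Phi)(\xi/r).$$
The coefficients of $g$ are Euclidean on the axis and have bounded
derivatives, so this proves (1).

We now evaluate $F_{g+k}(s,\xi,\xi',\xi'')$ for $|Y|\le1$. Up to an error
$O(\ell)$, we can replace $\xi'$ and $\xi''$ by $0$, and the 2-jet of
$g+k$ at $(s,\xi)$ by the 2-jet of $g$ at $(s,0)$, to which the above
terms $\partial^2_\xi\phi$ are added. Without these terms, the value is
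$-w(s)$. They affect neither the Christoffel symbols nor their
$s$-derivatives, so they enter the equation only through $h$. Recall that
a change $k$ in the second derivatives of the metric changes the Ricci
tensor by
$$\tfrac12\big(\partial^c\partial_ak_{cb}+\partial^c\partial_bk_{ca}
-\Delta k_{ab}-\partial_a\partial_b\operatorname{tr}k\big).$$
The resulting change of $h(\partial_s)^\perp$ is
$\frac1{2(n-2)}(\operatorname{grad}\dv\phi-\Delta\phi)$, with derivatives
in $\xi$ only. By \eqref{Phi}, we conclude that
$$F_{g+k}=\e\chi\,AY_1-w+O(\ell).$$

We introduce the variable $\zeta$ with $d\zeta=ds/t$. It ranges over an
interval $[0,T]$ with $T\ge L/\ell\ge T_0$. The conformal geodesic
equation of $\tilde g$ becomes $dY/d\zeta=\mathcal AY+e(\zeta,Y)$, where
\begin{align*}
e={}&-t'\,(3Y_1,2Y_2,Y_3)\\
&+\Big(0,\ 0,\ (\chi-1)AY_1-\frac w\e+O(\ell)+\frac{F_{\tilde g}-F_{g+k}}\e\Big).
\end{align*}
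The function $\chi-1$ is supported in two $\zeta$-intervals of length
$\theta$, and $|A|\le n$. So, for $\ell$ small and $\tilde g$ close to
$g+k$, we have $\|e(\cdot,Y(\cdot))\|\le(2n+5)\theta$ for every continuous
function $Y$ with $\sup|Y|\le1$.

To such a function we associate the solution given by Lemma \ref{linear},
with the data $e(\cdot,Y(\cdot))$, $\beta_0(Y(0))$ and $\beta_1(Y(T))$. By
the choice of $\theta$, this maps the unit ball of $C^0([0,T])$
continuously into itself. The image consists of uniformly Lipschitz
functions, so Schauder's theorem gives a fixed point, which is the
required conformal geodesic.
\end{proof}

\section{Geodesically connected conformal manifolds}

\subsection{The generic case}
We return to the notation of Section \ref{short}.

\begin{prop}\label{boxes} Let $(D',V')$ and $(D,V)$ be boxes with
$D'\cap D=\emptyset$. Every $g\in\mathcal G$ is a limit of metrics that
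stably join $V'\times V$.
\end{prop}
\begin{proof} Fix $\e\in(0,1)$. We shall find such a metric at distance at
most $C_0\e$ from $g$. Objects that refer to the first box carry a prime.
The remaining parameters are chosen in the order
$\eta,\tau,\lambda,\ell,\delta$.

\smallskip
{\em Step 1: sources.} By Lemma \ref{source}, we can cover $V'\times V$ by
finitely many products $V'_j\times V_j$, and choose sources
$z'_{j,\tau}:B_j'\to J$ for $V_j'$ and $z_{j,\tau}:B_j\to J$ for $V_j$. We
arrange that all the centres are distinct. Let $\mathcal C\subset J$ be
the set of the states, with both orientations, of all the rays for
$\tau=0$. It is compact, and it is a finite union of smooth images of
$n$-dimensional manifolds with corners. We measure distances in $J$ with a
complete metric invariant under reversal.

\smallskip
{\em Step 2: links.} Fix $j$ and $(b',b)\in B_j'\times B_j$. Proposition
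\ref{link} gives a curve with defect less than $\theta\e$, leading from
the reverse of $z'_{j,0}(b')$ to $z_{j,0}(b)$. Choose a short initial arc
and a short final arc of it, which are graphs in $D'$ and $D$. We call
them the {\em end arcs}, and the rest of the curve the {\em middle part}.
Apart from the two endpoints, the end arcs lie in the half-balls
$\sigma<0$, so they meet neither the centres nor the rays. Since
$n+1<3n-2$, the jet transversality theorem allows us to perturb the middle
part so that it avoids the centres and its states avoid $\mathcal C$.

These conditions are open, and any pair of states close to the two end
states is realized by a small deformation of the curve. By compactness,
finitely many curves and their small deformations serve for all the
triples $(j,b',b)$, and also for all small $\tau$. We thus obtain a
bounded family $\mathcal L$ and $\eta>0$ such that, for $\tau$ small,
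$\mathcal L$ contains a {\em link} from the reverse of $z'_{j,\tau}(b')$
to $z_{j,\tau}(b)$ for every $(j,b',b)$, with the following properties:
\begin{enumerate}
\item[(a)] its defect is less than $\theta\e$;
\item[(b)] its end arcs are graphs of length greater than $\eta$, on which
  $\sigma$ decreases away from the endpoint, at a rate greater than $\eta$
  per unit length;
\item[(c)] its middle part is at distance greater than $\eta$ from the
  centres, and the states of the middle part are at distance greater than
  $\eta$ from $\mathcal C$.
\end{enumerate}
We enlarge $\mathcal L$ to include the small smooth perturbations of these
curves. Decreasing $\eta$, we can assume that the centres are at mutual
distance greater than $\eta$, and that the closed $\eta$-neighbourhood of
$\mathcal C$ consists of states of graphs in $D'$ or $D$.

We now fix $\tau>0$ so small that the endpoints of the links are within
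$\eta/4$ of their centres, and the states of the rays are within $\eta/4$
of $\mathcal C$.

\smallskip
{\em Step 3: disjoint tubes.} Put $\rho:=\lambda\ell$, where $\lambda>0$
will be chosen in Step 5, independently of $\ell$. Let $C_1$ be such that
all the balls $B_j',B_j$ lie in the ball of radius $C_1/2$ around the
origin, and put $c:=1/(4C_1)$. For each $j$, consider those of the pairs
$$(b',b)=(\rho m'+c\rho^2m,\ \rho m+c\rho^2m'),\qquad
m,m'\in\Z^{n-1},\quad |m|,|m'|\le C_1/\rho,$$
that lie in $B_j'\times B_j$, and denote them by $(b_\alpha',b_\alpha)$.
For $\rho$ small, every point of $B'_j\times B_j$ is within $O(\rho)$ of
one of them, and
\begin{equation}\label{sep}
|b'_\alpha-b'_\beta|\ge c\rho^2,\qquad |b_\alpha-b_\beta|\ge c\rho^2
\qquad(\alpha\ne\beta).
\end{equation}
We choose one link for each $j$ and each $\alpha$. Their endpoints are
distinct and $n\ge3$, so, after a small perturbation that keeps the end
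states, the links are embedded and pairwise disjoint.

The final arcs at the $j$-th source are graphs
$$y_\alpha(\sigma)=y_0+\tau b_\alpha+\sigma v+\tfrac12\sigma^2b_\alpha+O(|\sigma|^3).$$
By \eqref{sep}, in any region $|\sigma|=O(\ell)$ they satisfy
$$|y_\alpha-y_\beta|\ge c\tau\lambda^2\ell^2-O(\ell^3),$$
and the same holds for the initial arcs. The wide parts of the tubes lie
in such a region, and have radius at most $2\ell^3$. So, for $\ell$ small,
they are embedded and pairwise disjoint, and each of them stays at a
positive distance, independent of $\delta$, from the other end arcs at the
same source. By (b) and (c), it also stays away from the end arcs at the
other sources and from all the middle parts. Elsewhere, the tubes have
radius $2\e\delta^3$. Hence, for $\delta$ small, all the tubes are
embedded and pairwise disjoint.

Let $k$ be the sum of the tensors associated to these tubes. Proposition
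\ref{tube} gives $\|k\|_{C^2}\le C_0\e$, and $g+k$ is a metric for $\ell$
small.

\smallskip
{\em Step 4: the rays are hardly affected.} Consider one of the links, and
let $z(Y)$ be the state at its final end that corresponds to $Y$,
$|Y|\le1$, by \eqref{Y}. This state does not depend on $\delta$. It is
within $O(\ell)$ of $z_{j,\tau}(b_\alpha)$, and it is based at a point
with $\sigma=O(\ell^3)$. For $\ell$ small, its conformal geodesic for $g$
is therefore a graph up to $\sigma=\max_{V_j}\sigma$, with states within
$\eta/3$ of $\mathcal C$. We claim that, for fixed $\ell$ and
$\delta\to0$, its conformal geodesic for $g+k$ converges to this graph in
$C^2$, uniformly in $Y$.

By (b), the part of $k$ supported along the end arcs vanishes for
$\sigma\ge-\ell^2$. So, in this region, $g+k$ differs from $g$ only in the
$2\e\delta^3$-neighbourhood of the middle parts. Take sequences
$\delta_i\to0$ and $Y_i\to Y$, and follow the corresponding solutions as
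long as their states are within $\eta/2$ of $\mathcal C$. The metrics
$g+k$ are bounded in $C^2$, so these solutions are bounded in $C^3$, and a
subsequence converges in $C^2$. The limit solves the equation of $g$ away
from the middle parts.

It meets the middle parts at finitely many points only. Indeed, at an
accumulation point of the intersection, the two $C^2$ curves would have
the same state up to orientation, which (c) forbids. The limit is
therefore the conformal geodesic of $g$ with state $z(Y)$. As its states
stay within $\eta/3$ of $\mathcal C$, the solutions we followed are
eventually defined on the whole interval. This proves the claim.

Let $\tilde E_q$ be the function $E_q$ computed with a metric $\tilde g$.
We have shown that
\begin{equation}\label{close}
\sup\big\{\,|\tilde E_q(z(Y))-E_q(z(Y))|\ :\ q\in V_j,\ |Y|\le1\,\big\}
\end{equation}
is as small as we wish, provided $\delta$ is small and then $\tilde g$ is
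close to $g+k$. The same holds at the initial ends, for the reversed
states. There are only finitely many links, so one choice works for all of
them.

\smallskip
{\em Step 5: joining two points.} Let $(p,q)\in V_j'\times V_j$. By Lemma
\ref{source}(2), $p$ and $q$ lie on rays with some parameters $b'$ and
$b$. Choose $\alpha$ such that $(b'_\alpha,b_\alpha)$ is within $O(\rho)$
of $(b',b)$, and consider the corresponding link. Then
$E_q(z_{j,\tau}(b_\alpha))=O(\rho)$. At the end of the tube we have
$t=\ell$, so Taylor's formula and \eqref{Y} give
$$E_q(z(Y))=\e\ell\,\Lambda Y_3+O(\lambda\ell)+O(\ell^2).$$
Here $\Lambda$ is a matrix with bounded inverse, by Lemma
\ref{source}(3), and the constants do not depend on $\lambda$, $\ell$,
$\delta$, $p$ or $q$. We put
$$\beta_1(Y):=Y_3-(\e\ell)^{-1}\Lambda^{-1}\tilde E_q(z(Y)),$$
and define $\beta_0$ in the same way at the initial end, using $p$. These
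maps are continuous, and their norms are $O(\lambda+\ell)$ plus
$O(\ell^{-1})$ times the supremum \eqref{close}. We choose $\lambda$, then
$\ell$, then $\delta$, and finally a neighbourhood of $g+k$, such that
$|\beta_0|,|\beta_1|\le\theta$ for all $(p,q)$ and all $\tilde g$ in this
neighbourhood, and such that Proposition \ref{tube}(2) applies to every
tube.

That proposition gives a conformal geodesic of $\tilde g$ running through
the tube. Its boundary condition at the final end says that
$\tilde E_q=0$, so its continuation passes through $q$. Likewise, its
backward continuation passes through $p$. Hence $g+k$ stably joins
$V'\times V$.
\end{proof}

\begin{thrm}\label{generic} Let $M$ be a closed connected manifold of
dimension $n\ge3$. There is a set of metrics on $M$, open and dense in the
$C^2$ topology, for each of which any two points of $M$ are joined by a
conformal geodesic.
\end{thrm}
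\begin{proof} The metrics that stably join $M\times M$ form an open set,
and we have to show that any metric $g_0$ lies in its closure. Take
$\mathcal G$ and $\sigma_0$ as in Lemma \ref{local}. The pairs at distance
at most $\sigma_0$ are joined by every metric in $\mathcal G$. The pairs
at distance at least $\sigma_0$ form a compact set, which is covered by
finitely many products $V'\times V$ of boxes with $D'\cap D=\emptyset$.
For each of these products, the metrics that stably join it form an open
and dense subset of $\mathcal G$, by Proposition \ref{boxes}. The
intersection of these finitely many subsets is dense in $\mathcal G$.
\end{proof}

\subsection{Conformally flat counterexamples}\label{flat}
The previous theorem does not extend to all conformal structures. The
reason, in the examples below, is that a circle crosses a hypersphere at
most twice.

\begin{thrm}\label{counter} For every $n\ge3$, there is a closed connected
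conformally flat manifold $(M,[g])$ of dimension $n$, with a connected
Galois covering $\hat M\to M$ of group $\Z^2$, such that the conformal
geodesics of $\hat M$ have uniformly bounded diameter for the lift of $g$.

Consequently, for every $m\ge1$, some connected finite cover of $M$
contains two non-empty open sets that are not joined by any curve made of
at most $m$ arcs of conformal geodesics. The connected sum of this cover
with any closed connected $n$-manifold carries conformal structures with
the same property.
\end{thrm}
\begin{proof} Let $N=H^{n-1}/\Gamma_0$ be a closed hyperbolic manifold;
these exist in every dimension \cite{Bo}. Polar coordinates around a round
sphere $S^{n-2}\subset S^n$ identify $S^n\smallsetminus S^{n-2}$
conformally with $H^{n-1}\times\R/2\pi\Z$. Thus $\Gamma_0$ acts on $S^n$
by M\"obius transformations, and the quotient of
$S^n\smallsetminus S^{n-2}$ is $N\times S^1$. The points of angle $0$ or
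$\pi$ form, together with $S^{n-2}$, a hypersphere $\Sigma$.

Let $O$ be an open round ball centred at a point of angle $0$, so small
that its closure embeds in $N\times S^1$, and let $\iota$ be the inversion
in $\partial O$. By Klein's combination theorem \cite[VII.A]{Ma}, whose
proof is the same in all dimensions, $\Gamma_0$ and $\iota$ generate a
free product, and the translates of
$S^n\smallsetminus(S^{n-2}\cup\Gamma_0O)$ under this group tile an open
set $\Omega$. The index two subgroup
$\Gamma:=\Gamma_0*\iota\Gamma_0\iota$ acts freely and properly on
$\Omega$, with quotient
$$M_0:=\Omega/\Gamma=(N\times S^1)\,\#\,(N\times S^1).$$
The group $\Gamma$ preserves each side of $\Sigma$, and commutes with the
reflection in $\Sigma$. So $M_0$ is the double of the image $P$ of one of
the closed sides. This manifold $P$ is the boundary connected sum of two
copies of $N\times[0,\pi]$. It is connected and has three boundary
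components $\partial_1P,\partial_2P,\partial_3P$, diffeomorphic to $N$,
$N\#N$ and $N$. We say that a point of $\Omega\cap\Sigma$ has {\em colour}
$i$ if it projects to $\partial_iP$.

Let
$$W:=\langle s_1,s_2,s_3\mid s_i^2=1,\ (s_is_j)^3=1\ \text{for }i\ne j\rangle$$
be the group generated by the reflections in the sides of an equilateral
triangle. Let $\hat M$ be the quotient of $W\times P$ by the
identifications $(\gamma,x)\sim(\gamma s_i,x)$ for $x\in\partial_iP$. It
is a connected manifold, made of copies of $P$ placed at the vertices of a
honeycomb. Sending the copies of even length to one half of $M_0$, and
those of odd length to the other half, defines a covering
$\hat M\to M_0$. We pull back the flat conformal structure by this map.
The translation subgroup $\Z^2\subset W$ has index $6$ and acts freely on
$\hat M$ by deck transformations. We put $M:=\hat M/\Z^2$.

Take a conformal geodesic of $\hat M$, project it to $M_0$, and lift it to
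$\Omega$. The lift runs along a circle $C$, possibly many times. If $C$ is
contained in $\Sigma$, disjoint from it, or tangent to it, the conformal
geodesic stays in one copy of $P$. Otherwise, $C$ meets $\Sigma$ in
exactly two points, and the conformal geodesic passes from one copy of $P$
to another only when its lift goes through one of these points. It
therefore crosses boundaries of at most two colours $i\ne j$, and stays in
the six copies indexed by one coset of $\langle s_i,s_j\rangle$. Its
diameter is thus bounded by a constant $d_0$.

The conformal geodesics of the closed manifolds $\hat M/(l\Z)^2$ lift to
$\hat M$, so they also have diameter at most $d_0$. The diameters of these
manifolds tend to infinity with $l$. For $l$ large, we can choose two unit
balls at distance greater than $md_0+1$, and no curve made of $m$ arcs
joins them. Such curves issuing from the first ball are unaffected by any
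change of the metric or of the topology inside the second one, which gives
the last claim.
\end{proof}

\begin{rem} The same proof applies to flat M\"obius surfaces, in the sense
of \cite{Be}. In this case, $N$ is a circle and $P$ is a pair of pants.
\end{rem}

\begin{rem} By Theorem \ref{generic}, the closed examples of Theorem
\ref{counter} are $C^2$-limits of geodesically connected structures. So
geodesic connectedness is not a closed condition, and the lengths of the
joining curves cannot be locally bounded in terms of the metric.
\end{rem}

All our counterexamples have infinite fundamental group. We do not know
whether a closed simply connected manifold, for instance a sphere, can
carry a conformal structure that is not geodesically connected, nor
whether the density in Theorem \ref{generic} holds in the $C^\infty$
topology.

\end{document}
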